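\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sY}{\mathsf{Y}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A Weyl law for Perron-Frobenius cocycles]{A Weyl law for the Lyapunov exponents of some Perron-Frobenius operator cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second Lyapunov exponent of a cocycle of Perron-Frobenius operators measures how quickly a random dynamical system mixes. It can be bounded above in great generality, but lower bounds are known only for special systems. We bound all of the exponents from below, for random piecewise affine expanding maps whose singular values carry absolutely continuous noise. If $\chi$ is the expansion rate of the maps, then infinitely many exponents exceed $-\chi$. In particular, smooth observables decorrelate strictly more slowly than $e^{-\chi n}$. We also determine how the exponents accumulate. If the slope is not constant in space, then $\lambda_j+\chi\sim\Sigma\sqrt{d/(2j)}$, where $d$ is the number of noisy values and $\Sigma^2$ is the variance of the expansion. If it is constant, then $\sum_{j\le N}(\lambda_j+\chi)=\frac d2\log N+O(1)$. The results apply to paired tent maps and $\beta$-transformations driven by any ergodic signal plus arbitrarily small noise.
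\end{abstract}

\maketitle

\section{Introduction}

Fix an invertible ergodic transformation $\sigma$ of a probability space $(\Omega,\mathcal B,\PP)$, and attach to each $\omega$ an expanding map $T_\omega$ of $[0,1]$. Composing the maps along an orbit of $\sigma$ gives a random dynamical system $T_{0,n}=T_{\sigma^{n-1}\omega}\circ\dots\circ T_\omega$. The Perron-Frobenius operators $L_\omega$, which transport densities, compose in the same way to a linear cocycle $L_{0,n}$. Its largest Lyapunov exponent is $\lambda_1=0$. The next one, $\lambda_2$, is the rate of mixing, and the later ones belong to further slowly decaying patterns, called coherent structures. How negative can $\lambda_2$ be? How many other exponents are there, and where do they lie?

For a single piecewise affine map these are questions about the zeros of a power series, the kneading determinant of Milnor and Thurston \cite{MT}. Flatto, Lagarias and Poonen \cite{FLP} studied the zeros for $\beta$-transformations, and Suzuki \cite{Su2} showed that a non-leading eigenvalue exists for an open dense set of $\beta$. Butterley, Canestrari and Jain \cite{BCJ} proved that the orbits of the discontinuities produce essential spectrum, and built Banach spaces adapted to these orbits.

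For cocycles there is no such power series, and most results are upper bounds. In 1999, Buzzi \cite{Bu} proved exponential decay of correlations for random Lasota-Yorke maps. Froyland, Lloyd and Quas \cite{FLQ1,FLQ2} constructed the Oseledets splitting on the space $BV$ of functions of bounded variation. It describes the \emph{exceptional} exponents, those larger than
\[ \kappa=\lim_{n\to\infty}\frac1n\log\sup_x|T_{0,n}'(x)|^{-1}. \]
They showed that piecewise affine maps with a common Markov partition have finitely many. In 2019, Horan \cite{Ho} bounded $\lambda_2$ above by contracting a cone, applied the bound to paired tent maps, and raised the question of a lower bound. Gonz\'alez-Tokman and Quas \cite{GQ4} then found $\lambda_2$ to first order for paired tent maps with small leakage, and bounded the remaining exponents above by $-\log2+o(1)$. They also computed the full spectrum for cocycles of Blaschke products on spaces of analytic functions, and showed that it can collapse under perturbation \cite{GQ3}. These lower bounds rest on an exact formula or on a small parameter.

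We obtain lower bounds from noise instead. We call a cocycle \emph{admissible} when its maps are piecewise affine and uniformly expanding, satisfy a Lasota-Yorke inequality and a covering condition, and have $d\ge1$ singular values whose conditional laws given the future have densities. See Definition \ref{def:adm} for details. Such a cocycle has equivariant densities $\rho_\omega$, and its expansion rate is $\chi=\E\int\log|T_\omega'|\,\rho_\omega\,dx$. We let $\lambda_1\ge\lambda_2\ge\dots$ be its Lyapunov exponents, with multiplicity, on the functions that are constant apart from jumps along the orbits of the singular values. The next two statements summarize Theorem \ref{thm:main}.

\begin{thmA}
For an admissible cocycle, $\lambda_j>-\chi$ for every $j$. Each $\lambda_j$ is the growth rate on a finite-dimensional equivariant subspace of $BV$, and the $\lambda_j$ that exceed $\kappa$ are exactly the exceptional exponents on $BV$. No almost sure bound on the decay of correlations of $C^\infty$ observables can have a rate better than $\lambda_2>-\chi$.
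\end{thmA}

We say that the cocycle has \emph{constant slope} when $|T_\omega'|$ depends only on $\omega$. In that case $\kappa=-\chi$, so Theorem A gives infinitely many exceptional exponents on $BV$. Otherwise $\log|T_{0,n}'|$, for fixed $\omega$, has an asymptotic variance $\Sigma^2>0$. The two cases obey different laws.

\begin{thmB}
If an admissible cocycle does not have constant slope, then
\[ \lambda_j+\chi\sim\Sigma\sqrt{\frac{d}{2j}},\qquad\text{that is,}\qquad \#\{j:\lambda_j>-\chi+\delta\}\sim\frac{d\,\Sigma^2}{2\delta^2}\quad(\delta\to0^+). \]
If it has constant slope, then $\sum_{j\le N}(\lambda_j+\chi)=\frac d2\log N+O(1)$, and $\lambda_j+\chi$ lies between two positive multiples of $1/j$.
\end{thmB}

The leading terms depend on neither the size nor the shape of the noise. In the following application, a \emph{noisy signal} is the sum of a bounded stationary ergodic process and an independent i.i.d.\ process that is uniform on an interval, or on a square for a pair of parameters. The interval or square may be as small as we like.

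\begin{thmC}
Let $(\beta_t)$ be a noisy signal with values in a compact subset of $(1,\infty)$. The cocycle of maps $x\mapsto\beta_tx\bmod1$ has infinitely many exceptional exponents on $BV$, and
\[ \lambda_1+\dots+\lambda_N=-N\,\E\log\beta_0+\tfrac12\log N+O(1). \]
For paired tent maps whose two leakage parameters form a noisy signal with values in a compact subset of $(0,1]^2$, we have $\Sigma>0$ and $\lambda_j+\chi\sim\Sigma/\sqrt j$.
\end{thmC}

As far as we know, no non-autonomous cocycle was previously known to have infinitely many exceptional exponents on $BV$. Some noise is necessary, as the Markov examples of \cite{FLQ1} show. Our proof uses affine branches in an essential way, and we leave nonlinear maps open.

The mechanism is as follows. At each step the operator creates jumps at the singular values. After $k$ steps a jump has size $e^{-\chi k}$ times the exponential of a random walk. Each old jump also contributes to the new ones, so an $N$-dimensional volume can trade an old jump for a new one whenever the walk is favourable. The difficulty is to rule out cancellation between the contributions. We do so by an exact identity between orbits that separate and then meet again, together with the randomness of the itinerary of a singular value.

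Several ingredients are borrowed. The expansion in jumps goes back to Parry \cite{Pa}; see \cite{Su1} for random maps. Our Hilbert space is a random relative of the spaces in \cite{BCJ}. We follow short intervals as in Chernov's growth lemma \cite{Ch}, and we expose a determinant one vector at a time as for random matrices \cite{TV}. The order $1/j$ is the one suggested by the zeros of a Gaussian power series \cite{PV}.

Section \ref{sec:cocycle} sets up the cocycle of jumps, states the main theorem and proves the upper bounds. Section \ref{sec:resample} contains the estimates that exclude cancellation. Section \ref{sec:lower} proves the lower bounds and finishes the main theorem, and Section \ref{sec:app} deduces Theorem C. Standard ergodic-theoretic facts are collected in an appendix.

\section{The Cocycle of Jumps}\label{sec:cocycle}

\subsection{Setting and Preliminaries}

We write $T_t=T_{\sigma^t\omega}$ and $T_{s,t}=T_{t-1}\circ\dots\circ T_s$, and likewise for other cocycles. The norm on $BV$ is the variation $\Var f$ of the extension of $f$ by zero, with null sets ignored. Put $e_x=\one_{[0,x]}$, so that $e_0=0$ and $e_1=\one$.

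A \emph{cylinder} of $T_{s,t}$ is a non-degenerate interval of points with a common itinerary. An \emph{inverse branch} of $T_{s,t}$ on an interval $U$ is an affine map $g$ from $U$ into the closure of a cylinder that inverts $T_{s,t}$ there. For $x,x'\in U$ we have
\begin{equation}\label{eq:branch}
L_{s,t}(e_{gx}-e_{gx'})=g'\cdot(e_x-e_{x'}).
\end{equation}

\begin{defn}\label{def:adm}
A measurable cocycle of maps is \emph{admissible} when the following hold almost surely, with non-random constants.
\begin{enumerate}
\item[(A1)] $T_\omega$ is piecewise affine with at most $M$ branches, and $1<\gamma\le|T_\omega'|\le M$.
\item[(A2)] There are $k_0\ge1$ and $\theta_0<1$ such that for every interval $J$, the sum of $|T_{0,k_0}'|^{-1}$ over the cylinders meeting the interior of $J$ is at most $\theta_0+M|J|$.
\item[(A3)] There is a fixed finite cover of $[0,1]$ by closed intervals $U_1,U_2,\dots$, listed from left to right, in which neighbours overlap in positive length, with this property. For every $\eta>0$ and all $m\ge m(\eta)$, every interval of length at least $\eta$ contains, for each $i$, the range of an inverse branch of $T_{0,m}$ on $U_i$.
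\item[(A4)] All one-sided values of $T_\omega$ at endpoints of branches lie in $\{0,1,v^1_\omega,\dots,v^d_\omega\}$, where $d\ge1$. Moreover, one of the following holds for all $\omega$:
\begin{enumerate}
\item[(a)] each $v^l_\omega$ is the value at a \emph{turning point}, where two branches of opposite orientation and length at least $1/M$ meet continuously;
\item[(b)] $T_\omega x=\beta_\omega x\bmod1$, $d=1$, and $v^1_\omega$ is the fractional part of $\beta_\omega$.
\end{enumerate}
\item[(A5)] For each $l$, the conditional law of $v_0^l$ given $T_1,T_2,\dots$ and $v_0^1,\dots,v_0^{l-1}$ has a density of variation at most $M$. The labelling of the singular values counts as part of the map.
\end{enumerate}
\end{defn}

Condition (A2) is a Lasota-Yorke inequality for intervals. It holds whenever $\gamma>2$ and the branches have length bounded below. From now on the cocycle is admissible, and $c,C$ denote positive constants that depend only on the data above. The next two lemmas are standard; their proofs are in Appendix \ref{app}.

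\begin{lem}\label{lem:mix}
There are $C_0\ge1$ and $\theta<1$ such that the following hold almost surely.
\begin{enumerate}
\item For every interval $J$, the sum of $|T_{s,t}'|^{-1}$ over the cylinders meeting the interior of $J$ is at most $C_0(\theta^{t-s}+|J|)$.
\item If $\int f=0$, then $\Var L_{s,t}f\le C\theta^{t-s}\Var f$. There are probability densities $\rho_t\ge c$ with $\Var\rho_t\le C$ and $L_t\rho_t=\rho_{t+1}$.
\end{enumerate}
\end{lem}

We normalize the cocycle by a quantity that depends only on the present and future maps:
\[ \chi_t=\int\log|T_t'|\,dx+\sum_{u>t}\int\log|T_u'|\,(L_{t,u}\one-L_{t+1,u}\one)\,dx. \]
It is bounded. It differs from $\int\log|T_t'|\rho_t$ by $r_t-r_{t+1}$, where $r_t=\sum_{u\ge t}\int\log|T_u'|(L_{t,u}\one-\rho_u)$ is bounded. Hence $\E\chi_t=\chi$. Put
\[ \hat L_t=e^{\chi_t}L_t,\qquad W_{s,t}(x)=\frac{e^{\chi_s+\dots+\chi_{t-1}}}{T_{s,t}'(x)}. \]
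For constant slope, $W_{s,t}=\pm1$.

\begin{lem}\label{lem:walk}
There is $\Sigma\ge0$ such that for almost every $\omega$ the following hold, uniformly over random points $y$ with a density of variation at most $M$.
\begin{enumerate}
\item The probability that $\max_{k\le K}\bigl|\log|W_{0,k}(y)|\bigr|>u$ is at most $Ce^{-cu^2/K}$.
\item As $K\to\infty$, the process $u\mapsto K^{-1/2}\log|W_{0,\lfloor uK\rfloor}(y)|$ converges in law to a Brownian motion $\sY$ of variance $\Sigma^2$.
\end{enumerate}
Moreover, $\Sigma=0$ if and only if the cocycle has constant slope.
\end{lem}

\subsection{Statement of the Main Theorem}

At the endpoint of a branch, define $T_t$ by either adjacent branch. By \eqref{eq:branch} and (A4),
\begin{equation}\label{eq:step}
\hat L_te_x=W_{t,t+1}(x)\,e_{T_tx}+h_t^0(x)\one+\sum_{l=1}^dh_t^l(x)\,e_{v_t^l},\qquad |h_t^l|\le C.
\end{equation}
A \emph{slot} is a pair $\alpha=(t,l)$, and $t$ is its \emph{time}. The jump created in that slot sits at $x_\alpha(u)=T_{t+1,u}v_t^l$ at time $u>t$. By (A5), for each $u$ these points are almost surely distinct and lie in $(0,1)$.

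Let $\cH$ be the Hilbert space of sequences $a=(a_0,(a_{k,l})_{k\ge1,\,l\le d})$ with $\|a\|^2=a_0^2+\sum e^{2k^{2/3}}a_{k,l}^2$. Define
\[ \iota_ta=a_0\one+\sum_{k,l}a_{k,l}\,W_{t-k+1,t}(v^l_{t-k})\,e_{x_{(t-k,l)}(t)},\qquad R_t^2=1+\sum_{k,l}e^{-2k^{2/3}}W_{t-k+1,t}(v^l_{t-k})^2. \]
By (A5) and Lemma \ref{lem:walk}(1),
\[ \PP(\log R_0>C+u)\le C\sum_ke^{-c(u+k^{2/3}/2)^2/k}\le Ce^{-c\sqrt u}. \]
So $\log R_0$ is integrable and $R_t=e^{o(t)}$. The map $\iota_t:\cH\to BV$ is injective and has norm at most $2R_t$. By \eqref{eq:step},
\[ \hat L_t\iota_t=\iota_{t+1}B_t,\qquad B_t=S+F_t. \]
Here $S$ discards $a_0$ and moves the coordinate $(k,l)$ to $(k+1,l)$. The operator $F_t$ takes values in the $d+1$ coordinates $a_0,a_{1,l}$, and $\|F_t\|\le CR_t$.

Let $s_j$ denote the $j$-th singular value. Kingman's theorem, applied to exterior powers, shows that the limits
\[ \mu_j=\lim_{n\to\infty}\frac1n\log s_j(B_{0,n}) \]
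exist and are almost surely constant. We set
\[ \lambda_j=\mu_j-\chi,\qquad G_N=\mu_1+\dots+\mu_N. \]
The operator $B_{0,n}$ differs from $S^n$ by finite rank, and $\|a\|\le\|S^na\|\le e^{n^{2/3}}\|a\|$ when $a_0=0$. Therefore every $\mu_j\ge0$, and the index of compactness of $B$ is $0$.

For $f\in BV$, write $\lambda(\omega,f)=\limsup_n\frac1n\log\Var L_{0,n}f$.

\begin{thm}\label{thm:main}
For an admissible cocycle, $0=\lambda_1>\lambda_2\ge\lambda_3\ge\dots$, every $\lambda_j>-\chi$, and the following hold.
\begin{enumerate}
\item If the slope is not constant, then $\lambda_j+\chi\sim\Sigma\sqrt{d/(2j)}$. If it is constant, then $|G_N-\frac d2\log N|\le C$ and $c/j\le\lambda_j+\chi\le C/j$.
\item For each value $\lambda$ of the sequence there are subspaces $E_\lambda(\omega)\subset BV$, of dimension equal to its multiplicity, with $L_\omega E_\lambda(\omega)=E_\lambda(\sigma\omega)$ almost surely. Their non-zero elements have $\lambda(\omega,f)=\lambda$, also if $\Var$ is replaced by the $L^1$ norm.
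\item For $\tau>\kappa$, the space $\{f\in BV:\lambda(\omega,f)\le\tau\}$ almost surely has codimension $\#\{j:\lambda_j>\tau\}$.
\item Suppose that for almost every $\omega$ and all $f,g\in C^\infty[0,1]$ with $\int f=0$,
\[ \limsup_{n\to\infty}\frac1n\log\Bigl|\int f\cdot g\circ T_{0,n}\,dx\Bigr|\le\tau. \]
Then $\tau\ge\lambda_2$.
\end{enumerate}
\end{thm}

\subsection{The Upper Bounds}

\begin{prop}\label{prop:upper}
For constant slope, $G_N\le\frac d2\log N+C$. Otherwise $G_N\le(1+o(1))\Sigma\sqrt{2dN}$.
\end{prop}

\begin{proof}
We first show that for $0<\delta\le1$,
\begin{equation}\label{eq:had}
G_N\le N\delta+C+\frac12\sum_{l=1}^d\E\log\sum_{k\ge0}e^{-2\delta k}W_{1,1+k}(v_0^l)^2.
\end{equation}
By monotonicity of $\mu_j$, we may assume $\mu_N>\delta$. For $a\in\cH$ put $x_t=F_{t-1}B_{0,t-1}a\in\R^{d+1}$. Then
\[ B_{0,n}a=S^na+\sum_{t=1}^nS^{n-t}x_t,\qquad x_t=F_{t-1}S^{t-1}a+\sum_{s<t}F_{t-1}S^{t-1-s}x_s. \]
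The second equation says that $(e^{-\delta t}x_t)_{t\le n}=(I-K)^{-1}(e^{-\delta t}F_{t-1}S^{t-1}a)_{t\le n}$ for a strictly triangular matrix $K$ of size $n(d+1)$. Since $\|F_t\|$ and $\|S^t\|$ grow subexponentially,
\[ s_j(B_{0,n})\le e^{n^{2/3}}+C(\delta,\omega)\,e^{\delta n}s_j\bigl((I-K)^{-1}\bigr). \]
As $\det(I-K)=1$, each $N\times N$ minor of $(I-K)^{-1}$ is, up to sign, a minor of $I-K$. Every column of $I-K$ has norm at least $1$, so Hadamard's inequality bounds such a minor by the product of all the column norms. By \eqref{eq:step}, the column $(s,0)$ has bounded norm, and the column $(s,l)$ has squared norm at most $C\sum_ke^{-2\delta k}W_{s,s+k}(v_{s-1}^l)^2$. The number of minors is polynomial in $n$, so Birkhoff's theorem gives \eqref{eq:had}.

For constant slope, take $\delta=1/N$. Otherwise fix $\varepsilon\in(0,1)$ and put $\delta'=(1-\varepsilon)\delta$. Half the logarithm of the last sum in \eqref{eq:had} is at most $\Theta+\log(C/(\varepsilon\delta))$, where $\Theta=\sup_k(\log|W_{1,1+k}(v_0^l)|-\delta'k)$. Applying Lemma \ref{lem:walk}(1) on time intervals of length $\delta'^{-2}$ gives
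\[ \PP(\delta'\Theta>u)\le C\sum_{j\ge0}e^{-c(u+j)^2/(j+1)}\le Ce^{-cu}. \]
The tail of this series also shows that late intervals contribute little. By Lemma \ref{lem:walk}(2), $\delta'\,\E\Theta$ therefore tends to $\E\sup_u(\sY_u-u)=\Sigma^2/2$. Thus $G_N\le N\delta+(1+o(1))d\Sigma^2/(2\delta)$ as $\delta\to0$. Take $\delta=\Sigma\sqrt{d/(2N)}$.
\end{proof}

\section{Resampling the Itinerary of a Point}\label{sec:resample}

In this section the maps are fixed, and the only random object is a point $y$ with a density of variation at most $M$. Put $U=U_1$. Let $z_t$ be a turning point of $T_t$ with value $v_t^1$ in case (a), and let $z_t=0$ in case (b). For a slot $\alpha=(t,l)$ put
\[ \varphi_\alpha=e_{v_t^l}-e_{z_{t+1}}. \]

\subsection{An Exact Identity}

The jump $\varphi_\alpha$ can be reproduced exactly by a bounded number of orbits that start in a given interval and end at a common point.

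\begin{lem}\label{lem:switch}
For every $\eta>0$ there are $m\ge3$ and $C_\eta$ with this property. Let $\alpha=(t,l)$ be a slot and $J$ an interval with $|J|\ge\eta$. List as $g_1,g_2,\dots$ the inverse branches of $T_{t-m,t+m}$ on $U$ with range in $J$. The list is non-empty, and there are numbers $a_j$ with $\sum a_j=0$ and $|a_j|\le C_\eta$ such that
\[ \hat L_{t+1,t+m}\varphi_\alpha=\sum_ja_j\hat L_{t-m,t+m}e_{g_j\zeta}\qquad\text{for all }\zeta\in U. \]
\end{lem}

\begin{proof}
Call an inverse branch $x$ of $T_{u,t+m}$ on $U$ a \emph{point at time $u$}, and write $[x]_u$ for the map $\zeta\mapsto L_{u,t+m}e_{x(\zeta)}$. Fix $\eta_0$ smaller than $1/M$, $\gamma-1$ and the overlaps in (A3). Take $m$ so large that, for $t-1\le u\le t+2$, the following hold: points at time $u$ have ranges shorter than $\eta_0$; every interval of length $\eta_0$ contains such a range; and (A3) applies to $J$ from time $t-m$ to time $u$. Call a map \emph{good} if it is a combination of the $[g_j]_{t-m}$ whose coefficients sum to zero and are bounded in terms of $m$. The factors $e^{\chi_u}$ are bounded, so it suffices to show that the constant map $L_{t+1,t+m}\varphi_\alpha$ is good.

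First, $[x]_u-[x']_u$ is good for any two points at a time $u\in\{t-1,t,t+1\}$. If both ranges lie in one $U_i$, choose an inverse branch $G:U_i\to J$ of $T_{t-m,u}$. Then $Gx$ and $Gx'$ are in the list, and \eqref{eq:branch} gives
\[ [x]_u-[x']_u=(G')^{-1}\bigl([Gx]_{t-m}-[Gx']_{t-m}\bigr). \]
In general each range lies in some $U_i$, and we join $x$ to $x'$ through points whose ranges lie in the overlaps.

In case (a), let $h_\pm$ be the two inverse branches of $T_t$ at a turning point with value $v=v_t^l$. They are defined on a common one-sided neighbourhood of $v$ of length $\eta_0$. Let $x$ be a point at time $t+1$ with range in this neighbourhood. By \eqref{eq:branch}, $L_t(e_{h_+x}-e_{h_-x})=(h_+'-h_-')(e_x-e_v)$, and $|h_+'-h_-'|\ge2/M$. Hence
\[ L_{t+1,t+m}e_v=[x]_{t+1}-(h_+'-h_-')^{-1}\bigl([h_+x]_t-[h_-x]_t\bigr). \]
Likewise, let $k_\pm$ be the inverse branches of $T_{t+1}$ at $z_{t+1}$, and let $x'$ be a point at time $t+2$ with range in their common domain. If $p\in(0,1)$ solves $pk_+'+(1-p)k_-'=0$, then \eqref{eq:branch} gives
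\[ L_{t+1,t+m}e_{z_{t+1}}=p\,[k_+x']_{t+1}+(1-p)\,[k_-x']_{t+1}. \]
The difference of the last two displays is good.

In case (b), let $u\in\{t-1,t\}$, and let $x$ be a point at time $u+1$ with range in $[0,\eta_0]$. Then $[(1+x)/\beta_u]_u-[x/\beta_u]_u=\beta_u^{-1}L_{u+1,t+m}\one$, so $L_{u+1,t+m}\one$ is good. Finally, $\varphi_\alpha=\beta_tL_t\one-\lfloor\beta_t\rfloor\one$.
\end{proof}

\subsection{Independent Switches}

Fix times $s<n$ and any linear map $\ell$ from step functions to $\R^N$. Put
\[ \Psi_u(x)=\ell(\hat L_{u,n}e_x),\qquad f_\alpha=\ell(\hat L_{t+1,n}\varphi_\alpha)\quad\text{for }\alpha=(t,l). \]
No constant below depends on $N$ or $\ell$.

\begin{lem}\label{lem:resample}
There are constants $m,m',r,R$ with this property. Let $\alpha_1,\dots,\alpha_q$ be slots with times $s+m\le t_1<\dots<t_q\le n-m$ and $t_{i+1}-t_i\ge m'$. On an enlarged probability space there are a $\sigma$-algebra $\cE$, an $\cE$-measurable set $A\subset\{1,\dots,q\}$ of \emph{active} indices, and random variables $j_i$ for $i\in A$, such that:
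\begin{enumerate}
\item Given $\cE$, the $j_i$ are independent. Each takes at most $r$ values, all with probability at least $c$.
\item We have
\[ \Psi_s(y)=X_0+\sum_{i\in A}w_i\,\xi_i(j_i),\qquad w_i=W_{s,t_i-m}(y)=w_i^*\prod_{k\in A,\ k<i}\varrho_k(j_k). \]
Here $X_0$, $\xi_i(j)$, $w_i^*$ and $\varrho_k(j)$ are $\cE$-measurable, $\E(\xi_i(j_i)\mid\cE)=0$, and $R^{-1}\le|\varrho_k(j)|\le R$.
\item For $i\in A$, the vector $f_{\alpha_i}$ is a combination of the $\xi_i(j)$ with coefficients bounded by $C$.
\item Each index is active with probability at least $c$. If $p_i\in[0,1]$ and $P=\sum p_i$, then $\sum_{i\in A}p_i\ge cP$ with probability at least $1-C/P$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $C_1=C_0(M+3)$ and $\eta=1/(36C_1)$. Take $m$ from Lemma \ref{lem:switch}, and put $r=R=M^{2m}$. We choose $m'>2m$ below.

We reveal the orbit $y_u=T_{s,u}y$ gradually, in such a way that $y_u$ is always conditionally uniform on a known \emph{current interval}. Slicing the density of $y$ into level sets writes its law as a mixture of uniform laws on intervals $J$, with $\E|J|^{-1}\le M$. We begin by revealing $J$. In an ordinary step from time $u$ to time $u'$, we reveal the cylinder of $T_{u,u'}$ containing $y_u$. The image of its intersection with the current interval becomes the new current interval.

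Let $J_i$ be the current interval at time $t_i-m$. If $|J_i|<\eta$, we continue with an ordinary step. Otherwise let $g_{i,j}$ be the inverse branches of Lemma \ref{lem:switch}, and reveal whether $y_{t_i-m}$ lies in one of their ranges.
\begin{itemize}
\item If it lies in $g_{i,j}(U)$, then $i$ is active and $j_i=j$. The current interval at time $t_i+m$ is $U$, and we continue from there.
\item If not, we reveal the component of $J_i\setminus\bigcup_jg_{i,j}(U)$ that contains it, and continue with an ordinary step.
\end{itemize}
At the end we reveal $y_n$. Let $\cE$ be generated by everything revealed, except for the values $j_i$.

After an active index the current interval is $U$, whatever $j_i$ is. So the law of the later information does not depend on $j_i$. This proves (1), with probabilities proportional to $|g_{i,j}'|$.

The orbit is recovered from $y_n$ by applying inverse branches. Thus $y_{t_i-m}=g_{i,j_i}\zeta_i$, where $\zeta_i\in U$ depends only on $\cE$ and the later $j_k$. The inverse branch from $J_i$ back to time $s$ depends only on $\cE$ and the earlier $j_k$. By \eqref{eq:branch}, the same is true of $w_i$ and of $\Psi_s(y)-w_i\Psi_{t_i-m}(y_{t_i-m})$. Define
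\[ \xi_i(j)=\E\bigl(\Psi_{t_i-m}(g_{i,j}\zeta_i)\mid\cE\bigr)-\E\bigl(\Psi_{t_i-m}(y_{t_i-m})\mid\cE\bigr),\qquad \varrho_i(j)=g_{i,j}'/g_{i,1}'. \]
Then $w_i\xi_i(j_i)$ is the martingale increment of $\Psi_s(y)$ when $j_i$ is revealed, which proves (2). Lemma \ref{lem:switch} gives $f_{\alpha_i}=\sum_ja_j\Psi_{t_i-m}(g_{i,j}\zeta)$ for every $\zeta\in U$. Averaging over $\zeta=\zeta_i$ and using $\sum a_j=0$ proves (3).

For (4), put $Z_i=|J_i|^{-1}$, and let $\cF_i$ be the information available when $J_i$ is reached. By Lemma \ref{lem:mix}(1), an ordinary step of duration $k$ from an interval $J$ leads to an expected reciprocal length of at most $C_0\theta^k|J|^{-1}+C_0$. The complement of the ranges has at most $r+1$ components. So for large $m'$,
\[ \E(Z_{i+1}\mid\cF_i)\le(r+1)C_0\theta^{m'}Z_i+C_0\theta^{m'-2m}|U|^{-1}+C_0\le\tfrac14Z_i+2C_0. \]
Hence $\E Z_i\le C_1$ for all $i$. Given $\cF_i$, an index with $Z_i\le1/\eta$ is active with probability at least $|U|M^{-2m}$. This proves the first claim.

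Let $D_i=\sqrt{Z_i}-\E(\sqrt{Z_i}\mid\cF_{i-1})$, with $\cF_0$ trivial. These are orthogonal, and $\E D_i^2\le C_1$. By Jensen's inequality, $\sqrt{Z_i}\le2\sqrt{C_1}+\sum_{k\le i}2^{k-i}D_k$. Therefore $\sum p_i\sqrt{Z_i}$ is at most $2\sqrt{C_1}P$ plus a centred variable of variance at most $4C_1P$. With probability at least $1-4/P$ it is at most $3\sqrt{C_1}P$, and then the indices with $Z_i\le1/\eta$ have total weight at least $P/2$. Finally, $\sum p_i(\one_{i\in A}-\PP(i\in A\mid\cF_i))$ has variance at most $P$. Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Two Estimates Against Cancellation}

Let $X=\Psi_s(y)-X^*$, where $X^*\in\R^N$ is any fixed vector.

\begin{lem}\label{lem:exchange}
Suppose that $(f_\beta)_{\beta\in I}$ is a basis of $\R^N$, and let $X_\beta$ be the coordinates of $X$ in it. Let $I'\subset I$ consist of $q$ slots with times in $[s+m,n-m]$. Then the event
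\[ \max_{\beta\in I'}|X_\beta|\ge C^{-q}\min_{(t,l)\in I'}|W_{s,t}(y)| \]
has probability at least $1-C/q$. If $q=1$, it has probability at least $c$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:resample} to at least $q/(dm')$ of the slots in $I'$, with times $m'$ apart. Condition on $\cE$, and relabel the active indices as $1,\dots,k$. By part (4), $k\ge cq$ with probability at least $1-C/q$, and $k\ge1$ with probability at least $c$. Let $\pi:\R^N\to\R^k$ take the coordinates belonging to the active slots.

By part (3), the vectors $u_{ij}=(5R)^iw_i^*\,\pi\xi_i(j)$ span $\R^k$. Choose among them a basis whose determinant has the largest absolute value. By Cramer's rule, each functional $\phi$ of the dual basis satisfies $|\phi(u_{ij})|\le1$ for all $i,j$. By part (3) again, its coefficients are at most $C/\min_i|w_i^*|$.

Suppose that $\phi$ is dual to $u_{ij}$, and condition also on $j_1,\dots,j_{i-1}$. By part (2),
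\[ \phi(\pi X)=\text{const}+(5R)^{-i}\,\frac{w_i}{w_i^*}\,\bigl(\phi(u_{i,j_i})+\vartheta\bigr),\qquad|\vartheta|\le\sum_{a\ge1}5^{-a}=\tfrac14. \]
The variable $\phi(u_{i,j_i})$ has mean zero and takes the value $1$, so two of its values differ by at least $1$. For one of these two choices of $j_i$ we have $|\phi(\pi X)|\ge\frac14(5R^2)^{-k}$, whatever the later choices are.

The basis involves at least $k/r$ different indices $i$. So some such choice occurs with probability at least $1-(1-c)^{\lceil k/r\rceil}$. It remains to note that $|w_i^*|\ge R^{-k}|w_i|\ge cR^{-k}|W_{s,t_i}(y)|$.
\end{proof}

\begin{lem}\label{lem:gram}
Suppose that the slope is constant. Let $Q=\sum_\beta f_\beta f_\beta^{\mathsf T}$, summed over a set of slots with times in $[s-1,n-m]$, be invertible. Then $X^{\mathsf T}Q^{-1}X\ge cN$ with probability at least $1-C/N$.
\end{lem}

\begin{proof}
We may assume that $N$ is large and, after a change of basis, that $Q$ is the identity. The numbers $p_\beta=|f_\beta|^2$ are then at most $1$ and sum to $N$. Discard the slots with time less than $s+m$, and sort the others by $l$ and by time modulo $m'$. One class has weight at least $cN$, and we apply Lemma \ref{lem:resample} to it.

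With probability at least $1-C/N$, the matrix $Q_A=\sum_{i\in A}f_{\alpha_i}f_{\alpha_i}^{\mathsf T}\le I$ has trace at least $cN$. It then has $k\ge cN/2$ eigenvalues of size at least $c/2$. Condition on such an outcome of $\cE$, and let $\pi$ be the orthogonal projection onto the span of the corresponding eigenvectors. By parts (1) and (3), $f_{\alpha_i}f_{\alpha_i}^{\mathsf T}\le C\Cov\xi_i(j_i)$. So $\Gamma=\sum_i\Cov\pi\xi_i(j_i)$ is bounded below by a positive constant on the range of $\pi$, and $X'=\Gamma^{-1/2}\pi X$ satisfies $|X|^2\ge c|X'|^2$.

By part (2), $X'=X_0'+\sum_iw_i\xi_i'$ is a martingale with predictable signs $w_i=\pm1$. The covariances $\Gamma_i$ of the $\xi_i'$ are non-random, have rank at most $r$, and sum to the identity. Hence $\tr\Gamma_i\le r$, and $|\xi_i'|^2\le C$ by part (1). We have $\E|X'|^2=|X_0'|^2+k$, and with $X'_{<i}$ the partial sum before $i$,
\[ |X'|^2-\E|X'|^2=\sum_i\bigl(2w_i\langle X'_{<i},\xi_i'\rangle+|\xi_i'|^2-\tr\Gamma_i\bigr). \]
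The terms are martingale differences, and $\E X'_{<i}X'^{\mathsf T}_{<i}\le X_0'X_0'^{\mathsf T}+I$. So the variance of $|X'|^2$ is at most $C(|X_0'|^2+k)$. By Chebyshev's inequality, $|X'|^2\ge k/2$ with probability at least $1-C/k$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:lower}

\subsection{Determinants of Slots}

The maps are random again. Fix $N$ and a large $n$, and put $I_0=\{(t,1):n-m-N<t\le n-m\}$. Expand a step function $f$ in the basis $(e_x)_{0<x\le1}$, and let $\ell(f)\in\R^N$ list the coefficients of $e_{x_\alpha(n)}$ for $\alpha\in I_0$. For a set $I$ of $N$ slots with times in $[0,n-m]$, put
\[ D(I)=|\det(f_\beta)_{\beta\in I}|. \]
The matrix for $I_0$ is triangular, with diagonal entries $W_{t+1,n}(v_t^1)$. So $D(I_0)$ is bounded below by a positive constant that depends only on $N$.

\begin{lem}\label{lem:det}
We have $\limsup_n\frac1n\E\log\max_ID(I)\le G_N$.
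\end{lem}

\begin{proof}
For $\beta=(t,l)$ we have $\hat L_{t+1}\varphi_\beta=\iota_{t+2}g_\beta$ with $\|g_\beta\|\le C$, because $z_{t+1}$ is an endpoint of a branch. Also $\ell\iota_n$ has norm bounded in terms of $N$. Let $u_1\le\dots\le u_N$ be the numbers $t+2$ for the slots of $I$, and put $u_{N+1}=n$. Adding the vectors $g_\beta$ one at a time gives
\[ D(I)\le C_N\prod_{j=1}^N\Bigl\|{\textstyle\bigwedge^j}B_{u_j,u_{j+1}}\Bigr\|. \]
By Lemma \ref{lem:subadd} and $0\le G_j\le G_N$, almost surely $\log\max_ID(I)\le nG_N+o(n)$. By \eqref{eq:step}, also $\log\max_ID(I)\le C_Nn$ surely. Now apply Fatou's lemma.
\end{proof}

We \emph{visit} the slots with $0\le t\le n-m-N$ in order of decreasing $t$, and for fixed $t$ in order of increasing $l$. For $\alpha=(t,l)$, let $\cG_\alpha$ be generated by the maps $T_u$ with $u>t$ and by $v_t^1,\dots,v_t^{l-1}$. These $\sigma$-algebras increase along the visit. The function $\Psi_{t+1}$ is $\cG_\alpha$-measurable, and so is $f_\beta$ for every $\beta$ that lies in $I_0$ or was visited earlier. Moreover,
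\[ f_\alpha=\Psi_{t+1}(v_t^l)-\Psi_{t+1}(z_{t+1}). \]
By (A5), Lemmas \ref{lem:exchange} and \ref{lem:gram} therefore apply conditionally on $\cG_\alpha$, with $s=t+1$, $y=v_t^l$ and $X=f_\alpha$.

\subsection{Constant Slope}

\begin{prop}\label{prop:const}
For constant slope, $G_N\ge\frac d2\log N-C$.
\end{prop}

\begin{proof}
Let $Q$ be the sum of $f_\beta f_\beta^{\mathsf T}$ over $I_0$ and the slots visited so far. Visiting $\alpha$ multiplies $\det Q$ by $1+f_\alpha^{\mathsf T}Q^{-1}f_\alpha$. By Lemma \ref{lem:gram}, the logarithm of this factor has expectation at least $\log N-C$. So at the end $\E\log\det Q\ge dn(\log N-C)-C_N$. By the Cauchy-Binet formula, $\det Q$ is a sum of at most $(dn)^N$ terms $D(I)^2$. Lemma \ref{lem:det} finishes the proof.
\end{proof}

\subsection{Non-Constant Slope}

\begin{prop}\label{prop:nonconst}
If $\Sigma>0$, then $\liminf_NG_N/\sqrt N\ge\Sigma\sqrt{2d}$.
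\end{prop}

\begin{proof}
We maintain a set $I$ of $N$ slots, starting from $I_0$. On visiting $\alpha$ we may \emph{exchange} some $\beta\in I$ for $\alpha$. This multiplies $D(I)$ by the absolute value of the $\beta$-coordinate of $f_\alpha$. The \emph{age} of $\beta$ is its time minus that of $\alpha$. Each slot will ask for a partner of the age at which its own random walk is most favourable.

\emph{Parameters.} Let $u^*$ maximize $\sY_u-\delta u$. The maximum has mean $\Sigma^2/(2\delta)$. Differentiating in $\delta$ gives $\E u^*=\Sigma^2/(2\delta^2)$, and hence $\E\sY_{u^*}=\Sigma^2/\delta$. Fix $\delta>\Sigma\sqrt{d/2}$, so that $d\,\E u^*<1$, and fix $\varepsilon>0$.

For a path $Y$, let $k(Y)$ be the first maximizer of $Y(kh)-\delta kh$ over $k\in\{2,\dots,K\}$, and put $g(Y)=\min\{Y(u):|u-k(Y)h|\le h\}$. Letting $h\to0$ with $Kh$ fixed, and then $Kh\to\infty$, we can fix $h$ and $K$ such that
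\begin{equation}\label{eq:param}
dh\,\E k(\sY)<1,\qquad\E g(\sY)\ge\Sigma^2/\delta-\varepsilon.
\end{equation}
Put $b=\lfloor hN\rfloor$ and $q=\lfloor N^{1/4}\rfloor$. For $\alpha=(t,l)$, let $Y_\alpha$ be the piecewise linear path with
\[ Y_\alpha(jh/b)=N^{-1/2}\log|W_{t+1,t+1+j}(v_t^l)|. \]
By Lemma \ref{lem:walk}, the law of $Y_\alpha$ given $\cG_\alpha$ converges in probability to that of $\sY$ as $N\to\infty$, and $\E g(Y_\alpha)^2$ is bounded. The functionals $k$ and $g$ are almost surely continuous at $\sY$. By stationarity, these statements and all the terms $o(\cdot)$ below are uniform in $\alpha$ and $n$.

\emph{The rules.} Divide the times, in the order visited, into \emph{epochs}. An epoch consists of a \emph{reset} of $\lceil AN\rceil$ times followed by $\Lambda$ \emph{blocks} of $b$ times each. Here $A=4/c$, with $c$ from Lemma \ref{lem:exchange}, and $\Lambda>K$ is fixed. Let $n_0$ be the length of an epoch, and choose $n$ so that there is a whole number of epochs.

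During a reset, we apply Lemma \ref{lem:exchange} with $q=1$ to the oldest member of $I$, and exchange it if the event of the lemma occurs. For large $N$ its age exceeds $m$, so the lemma applies.

During the blocks we use \emph{pools}. For $j\ge1$, pool $j$ consists of the slots of block $j$ of this epoch that currently lie in $I$. Pool $0$ consists of the members of $I$ that precede block $1$ in the visit, except those from the last $m+1$ times of the reset. Let $\alpha$ lie in block $i$. Before looking at $v_t^l$, we select $q$ members from each pool that has that many. The slot $\alpha$ then makes a request to pool $\max(i-k(Y_\alpha),0)$. If that pool has $q$ members and the event of Lemma \ref{lem:exchange} occurs for the selected ones, we exchange one that attains the maximum in the lemma. Otherwise $\alpha$ \emph{fails}.

\emph{Failures are rare.} Let $\nu_i$ be the number of failures in block $i$. At most $K$ pools are relevant to a given slot. So the expected number of failures caused by the event of Lemma \ref{lem:exchange} is at most $CKdb/q=o(N)$.

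By the law of large numbers for martingale differences, the number of slots in a block with $k(Y_\alpha)=k$ is $db\,\PP(k(\sY)=k)+o(N)$ in $L^1$. Hence pool $j\ge1$, which starts with $db-\nu_j$ members, receives at most $db+o(N)$ requests. Pool $0$, which starts with $N-O(1)$ members, receives at most $db\,\E k(\sY)+o(N)$. If a pool starts with $n_1$ members and receives $n_2$ requests, then at most $(n_2-n_1+q)^+$ of them find fewer than $q$ members. With \eqref{eq:param} this gives
\[ \E\nu_i\le\sum_{j<i}\E\nu_j+o(N). \]
By induction, $\E\nu_i=o(N)$ for every $i\le\Lambda$.

\emph{The gain.} An exchange in a block $i>K$ involves only ages between $(k(Y_\alpha)-1)b+1$ and $(k(Y_\alpha)+1)b$. So it increases $\log D(I)$ by at least $\sqrt N\,g(Y_\alpha)-Cq$. By the Cauchy-Schwarz inequality, the failures have a negligible effect on the sum of these bounds. The expected increase over these blocks is therefore at least
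\[ (\Lambda-K)\,db\sqrt N\,\bigl(\E g(\sY)-o(1)\bigr). \]

\emph{The loss.} Conditionally on everything visited before it, a reset makes at least $N$ exchanges with probability at least $\frac12$. After such a reset, every member of $I$ belongs to the current epoch. So the age $a$ of the oldest member always satisfies $\E a\le Cn_0$.

Any exchange decreases $\log D(I)$ by at most $Cq+\max_{j\le a}\bigl|\log|W_{t+1,t+1+j}(v_t^l)|\bigr|$. Since $a$ is $\cG_\alpha$-measurable, Lemma \ref{lem:walk}(1) bounds the expectation of this by $C(q+\sqrt{n_0})$. We use this bound during the reset and the first $K$ blocks.

Summing over the epochs and applying Lemma \ref{lem:det}, we obtain
\[ n_0G_N\ge(\Lambda-K)\,db\sqrt N\,\bigl(\E g(\sY)-o(1)\bigr)-C(AN+Kb)\bigl(q+\sqrt{n_0}\bigr). \]
Since $n_0/N\to A+\Lambda h$, it follows that
\[ \liminf_{N\to\infty}\frac{G_N}{\sqrt N}\ge\frac{(\Lambda-K)\,dh\,\E g(\sY)-C(A+Kh)\sqrt{A+\Lambda h}}{A+\Lambda h}. \]
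As $\Lambda\to\infty$, the right side tends to $d\,\E g(\sY)\ge d\Sigma^2/\delta-d\varepsilon$. Finally let $\varepsilon\to0$ and $\delta\to\Sigma\sqrt{d/2}$.
\end{proof}

\subsection{Conclusion of the Proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Propositions \ref{prop:upper}, \ref{prop:const} and \ref{prop:nonconst} give the behaviour of $G_N$. Since $\mu_j$ is non-increasing, for $i<j<k$ we have
\[ \frac{G_k-G_j}{k-j}\le\mu_j\le\frac{G_j-G_i}{j-i}. \]
If $G_N\sim\Sigma\sqrt{2dN}$, take $i/j$ and $k/j$ close to $1$ to get $\mu_j\sim\Sigma\sqrt{d/(2j)}$. For constant slope, take $i=\lfloor j/2\rfloor$ and $k$ a large fixed multiple of $j$. In both cases every $\mu_j>0$.
\end{proof}

We now use the multiplicative ergodic theorem of Gonz\'alez-Tokman and Quas \cite{GQ1,GQ2}. It applies to a strongly measurable, quasi-compact cocycle with integrable logarithmic norm on a separable Hilbert space, over an invertible ergodic base. For $B$ it says the following. Each positive value among the $\mu_j$ is the growth rate on a measurable equivariant subspace, whose dimension is its multiplicity. For $\tau'>0$, the sum of the subspaces with rate above $\tau'$ has a closed equivariant complement on which the growth rate is at most $\tau'$. The associated projections are tempered.

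\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $E_\lambda$ be the image under $\iota_0$ of the Oseledets space for $\lambda+\chi$. Since $\|\iota_n\|=e^{o(n)}$, its elements grow at rate at most $\lambda$. As $\iota_0$ is injective and the space is finite-dimensional, there is $c'>0$ such that, with positive probability, $\|\iota_0a\|_1\ge c'\|a\|$ on that space. Recurrence gives the reverse inequality.

By Lemma \ref{lem:mix}(2), a function has exponent $0$ if its integral is non-zero, and a negative exponent otherwise. So $\lambda_1\le0$ and $\lambda_2<0$. Finally, $\|\hat L_{0,n}\one\|_1=e^{\chi n+o(n)}$ shows that $\lambda_1\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Part (2) bounds the codimension from below. For the other bound, write $f\in BV$ as $\int e_x\,d\mathfrak m(x)$ for a finite signed measure $\mathfrak m$ on $(0,1]$. Iterating \eqref{eq:step} gives
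\[ \hat L_{0,n}f=\int W_{0,n}(x)\,e_{T_{0,n}x}\,d\mathfrak m(x)+\iota_n\sum_{t=1}^nB_{t,n}p_t, \]
where $p_t\in\cH$ depends linearly on $f$. Both the integral and $p_n$ grow at rate at most $\kappa+\chi$.

Let $\Pi_t$ be the projection onto the Oseledets spaces with rate above $\tau+\chi$, on which $B$ is invertible. The series $\Phi f=\sum_tB_{0,t}^{-1}\Pi_tp_t$ converges. If $\Phi f=0$, then
\[ \sum_{t\le n}B_{t,n}p_t=\sum_{t\le n}B_{t,n}(I-\Pi_t)p_t-\sum_{t>n}B_{n,t}^{-1}\Pi_tp_t. \]
By temperedness and Lemma \ref{lem:subadd}, this grows at rate at most $\tau+\chi$. So the codimension is at most the rank of $\Pi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
For each slot $(t,l)$ there is a smooth $f$ of integral zero such that $L_tf$ is a smooth function plus a non-zero multiple of $e_{v_t^l}$. In case (a), take $f$ equal to $1$ near the turning point and supported inside the two adjacent branches. In case (b), take $\one$ minus a bump inside one branch. The assumed decay therefore holds for the functions
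\[ L_{t+1,0}(e_{v_t^l}-v_t^l\one),\qquad t<0. \]
By triangularity, these span the functions $\iota_0a$ of integral zero with $a$ finitely supported. Such $a$ are dense in a hyperplane of $\cH$, so one of them grows at a rate $\mu\ge\mu_2$.

Up to an exponentially smaller error, $B_{0,n}a$ lies in the Oseledets space for $\mu$. There are finitely many polynomials $g_i$ and a constant $c'>0$ such that, with positive probability, $\max_i|\int g_i\,\iota_0a'|\ge c'\|a'\|$ for all $a'$ in that space. By recurrence, $\tau\ge\mu-\chi\ge\lambda_2$.
\end{proof}

\section{Application to $\beta$-Transformations and Paired Tent Maps}\label{sec:app}

We prove Theorem C by checking Definition \ref{def:adm}. A noisy signal is stationary and ergodic. Conditionally on its future, and on its other coordinate if there is one, each coordinate has a law that is a mixture of translates of a fixed uniform law. This gives (A5) in both examples. Conditions (A1) and (A4) are immediate, so only (A2) and (A3) remain.

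\subsection{$\beta$-Transformations}

Call a cylinder of $T_{0,k}$ \emph{full} if it maps onto $[0,1]$. At most $k$ consecutive cylinders fail to be full; for a single map this is due to Bugeaud and Wang \cite{BW}. Indeed, a cylinder that is not full is the last one inside its parent cylinder of $T_{0,k-1}$. In a run of such cylinders, each but the first is thus the only child of its parent. That parent is not full, because the first child of a full cylinder is full. The claim follows by induction.

Put $\beta^{(k)}=\beta_0\cdots\beta_{k-1}$. An interval $J$ meets at most $|J|\beta^{(k)}+2$ full cylinders, and hence at most $(k+1)(|J|\beta^{(k)}+3)$ cylinders. This gives (A2) for large $k_0$. All cylinders have length at most $\gamma^{-k}$, so for large $k$ the interval $J$ contains $k+1$ consecutive cylinders, one of which is full. This gives (A3) with $U_1=[0,1]$.

The slope is constant, $d=1$, and $\kappa=-\chi=-\E\log\beta_0$. The first half of Theorem C follows from Theorem \ref{thm:main}(1) and (3).

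\subsection{Paired Tent Maps}

The paired tent map of \cite{Ho} acts on $[-1,1]$, which we identify affinely with $[0,1]$. It is affine between the points $-1,-\frac12,0,\frac12,1$, with
\[ T(-1)=T(0^-)=-1,\quad T(-\tfrac12)=\epsilon_1,\quad T(\tfrac12)=-\epsilon_2,\quad T(0^+)=T(1)=1. \]
Choose $\epsilon_0\in(0,\frac12]$ with $\epsilon_1,\epsilon_2\ge\epsilon_0$ almost surely. The slopes are then at least $2(1+\epsilon_0)$ in absolute value, which gives (A2) with $k_0=1$.

For (A3), take $U_1=[-1,\epsilon_0]$ and $U_2=[-\epsilon_0,1]$. An interval that contains no whole branch has a piece, inside one branch, whose image is longer by a factor $1+\epsilon_0$. So after a number of steps bounded in terms of its length, one of its affine images contains a whole branch. The next image contains $U_1$ or $U_2$.

The interval $U_1$ contains a branch whose image contains $U_1$. It also contains $[0,\epsilon_0]$, whose image is an interval ending at the fixed point $1$. That interval grows until it contains $[\frac12,1]$, whose image contains $U_2$. The same holds with $U_1$ and $U_2$ exchanged, and (A3) follows.

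Here $d=2$. Almost surely $\epsilon_1\ne\epsilon_2$, so the slope is not constant and $\Sigma>0$. Theorem \ref{thm:main}(1) gives $\lambda_j+\chi\sim\Sigma/\sqrt j$, which completes the proof of Theorem C.

\appendix

\section{Miscellaneous ergodic theory}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:mix}]
Let $A_k$ be the sum in (1) with $t=s+k$. Applying (A2) to the image of each piece of $J$ gives $A_{k+k_0}\le\theta_0A_k+M|J|$, and (1) follows. Slicing $f\ge0$ into level sets then gives
\[ \Var L_{s,t}f\le C_0\theta^{t-s}\Var f+2C_0\|f\|_1. \]
A probability density of variation at most $4C_0$ exceeds $\frac12$ on an interval of length bounded below. By (A3), its image after a fixed number of steps is bounded below by a positive constant.

These two facts give (2) by the usual argument \cite{Li,Bu}. Subtract half of that constant from two such images and renormalize. After boundedly many further steps, both again have variation at most $4C_0$. Repeating this gives exponential decay in $L^1$, and the displayed inequality upgrades it to $BV$. The densities are $\rho_t=\lim_{s\to-\infty}L_{s,t}\one$.
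\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:walk}]
We use Gordin's martingale decomposition, as in \cite{DFGV}. Put
\[ \phi_t=\int\log|T_t'|\rho_t-\log|T_t'|,\qquad u_t=\rho_t^{-1}\sum_{k\ge1}L_{t-k,t}(\phi_{t-k}\rho_{t-k}), \]
and $\psi_t=\phi_t+u_t-u_{t+1}\circ T_t$. These functions have uniformly bounded variation, and $L_t(\psi_t\rho_t)=0$. So under $\rho_0\,dx$ the variables $\psi_t\circ T_{0,t}$ are bounded reverse martingale differences. Their partial sums differ from $\log|W_{0,k}|$ by a bounded amount. The density of $y$ is at most $C\rho_0$, so Azuma's maximal inequality gives (1).

Put $\Sigma^2=\E\int\psi_0^2\rho_0$. By Birkhoff's theorem and Lemma \ref{lem:mix}(2), for almost every $\omega$ the sums $K^{-1}\sum_{t<uK}\psi_t^2\circ T_{0,t}$ tend to $u\Sigma^2$ in probability. The martingale invariance principle \cite{Mc}, applied in reversed time, gives (2) for the density $\rho_0$. For other densities, the law of $T_{0,k}y$ is within $C\theta^k$ of $\rho_k\,dx$ in total variation, and we discard the first $\log K$ terms.

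Constant slope clearly gives $\Sigma=0$. Conversely, if $\Sigma=0$ then $\psi_t=0$, so $u_s-u_t\circ T_{s,t}$ is constant on each cylinder. By (A3), the number of inverse branches of $T_{s,t}$ on $U_i$ tends to infinity as $s\to-\infty$. Since $\Var u_s$ is bounded, $u_t$ is constant on each $U_i$, and hence constant. So $\phi_t$ is constant too.
\end{proof}

\begin{lem}\label{lem:subadd}
Let $(H_k)$ be a subadditive sequence over $\sigma$, with $H_1^+$ integrable and $\lim_kH_k/k\le\lambda\in\R$. Then almost surely $H_{t-s}(\sigma^s\omega)\le\lambda(t-s)+o(n)$, uniformly over $0\le s\le t\le n$.
\end{lem}

\begin{proof}
Given $\varepsilon>0$, choose $k$ and an integrable $H\ge H_k$ with $\E H\le k(\lambda+\varepsilon)$. Cut $[s,t]$ into blocks of length $k$ and two shorter end pieces, and average over the $k$ ways of doing so. The end pieces contribute at most $2k\max_{u\le n}H_1^+(\sigma^u\omega)=o(n)$. The blocks contribute $1/k$ times a Birkhoff sum of $H$. That sum is $(t-s)\E H+o(n)$, uniformly in $s$ and $t$.
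\end{proof}

\end{document}
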